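\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mmod}[1]{\,(\mathrm{mod}\,#1)}

\begin{document}

\title[The least prime in a progression]{The least prime in an arithmetic progression without the full Lindel\"of hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruna showed that the generalized Lindel\"of hypothesis places a prime $p\leq q^{2+\varepsilon}$ in every reduced class modulo a large $q$.
We reach the same conclusion, effectively, assuming only square-root cancellation in character sums of length at most $q^{2/9}$, and allowing $q^{3/7}$ characters to violate this.
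With no hypothesis, we prove the bound for all but $q^{4/35}$ classes.
\end{abstract}

\maketitle

\section{Introduction}

For coprime integers $a$ and $q$, write $P(a,q)$ for the smallest prime in the class $a\pmod q$.
Linnik \cite{Lin} showed that $P(a,q)\ll q^{L}$ for some absolute $L$, and Xylouris \cite{Xyl} that $L=5$ is admissible.
The generalized Riemann hypothesis (GRH) gives $P(a,q)\ll(\phi(q)\log q)^{2}$.
Bruna \cite[Theorem 1.1]{Bru} recently deduced the slightly weaker bound
\begin{equation}\label{eq-goal}
P(a,q)\leq q^{2+\varepsilon}\qquad(q\geq q(\varepsilon))
\end{equation}
from the generalized Lindel\"of hypothesis (GLH), with $q(\varepsilon)$ ineffective for $\varepsilon\leq1$.

Since then, OpenAI \cite{OAI} has proved that no Dirichlet $L$-function vanishes in the half-plane $\operatorname{Re}s>7/8$.
This excludes exceptional zeros, and so makes Bruna's theorem effective at once.
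It does not remove GLH, which Bruna needs in order to obtain the density hypothesis.
Our purpose is to prove \eqref{eq-goal} without the density hypothesis.

By Perron's formula, GLH implies that $\sum_{n\leq N}\chi(n)\ll_{\varepsilon}q^{\varepsilon}N^{1/2}$ for every $N$ and every non-principal $\chi\pmod q$.
Our first theorem asks for this only when the sum is short, and tolerates many exceptions.

\begin{thm}\label{thm-short}
For every $\varepsilon>0$ there are effectively computable constants $\xi>0$ and $q(\varepsilon)$ with the following property.
Let $q\geq q(\varepsilon)$, and suppose that all but at most $q^{3/7}$ of the characters modulo $q$ satisfy
\begin{equation}\label{eq-hyp}
\Big|\sum_{n\leq N}\chi(n)\Big|\leq q^{\xi}N^{1/2}\qquad\text{for }1\leq N\leq q^{2/9}.
\end{equation}
Then $P(a,q)\leq q^{2+\varepsilon}$ for every $a$ coprime to $q$.
\end{thm}

This contains Bruna's theorem.
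It assumes nothing about sums of length between $q^{2/9}$ and $q^{1/2}$, which are responsible for the critical cases in zero-density theory, and we know of no way to deduce the density hypothesis from \eqref{eq-hyp}.
Our second theorem has no hypothesis, and applies to every large modulus.

\begin{thm}\label{thm-exc}
For every $\varepsilon>0$ there is an effectively computable $q(\varepsilon)$ such that, for all $q\geq q(\varepsilon)$, fewer than $q^{4/35}$ reduced classes $a\pmod q$ have $P(a,q)>q^{2+\varepsilon}$.
\end{thm}

We do not prove \eqref{eq-goal} unconditionally for every class.
That statement is equivalent to Theorem~\ref{thm-exc} with $4/35$ replaced by every positive number; see \S\ref{sec-uncond}.

Both proofs use one minorant for the primes.
It comes from Heath-Brown's identity \cite{HB82} with four factors, with an upper-bound sieve for the primes below $q^{2/9}$ in place of the truncated M\"obius function.
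The remainder in the identity is then non-negative, and the part of it that we cannot evaluate is small enough to discard.
What survives is a sum of products of two Dirichlet polynomials with good mean square and several short ones.
Applying such an identity to sifted integers, and handling the bad terms by positivity, goes back to Heath-Brown \cite{HB88}.
Distributing the short factors one at a time is a familiar device in Harman's sieve; see \cite{BHP}.

The closest precedents for Theorem~\ref{thm-exc} concern short intervals.
Among the $T=x^{1/2}$ consecutive intervals of length $x^{1/2}$ in $[x,2x]$, the estimates for large prime gaps of Heath-Brown \cite{HB19} and J\"arviniemi \cite{Jar} correspond to $T^{1/5+\varepsilon}$ and $T^{0.14+\varepsilon}$ prime-free intervals, respectively.
Our exponent is $4/35=0.114\ldots$.
We follow these authors in attaching a Dirichlet polynomial to the exceptional set, and Lemma~\ref{lem-sparse} is the analogue for characters of the sparse mean value theorem in \cite{HB19}.

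For all classes and without a hypothesis, combining \cite{OAI} with the density theorem of Chen, Gupta and Li \cite{CGL} gives $L=7/3+\varepsilon$.
Sieve methods give smaller exponents: Harman \cite{Har05,Har08} obtained values a little above $2.11$ for moduli with a suitable zero-free region, and $2.1115$ is recorded in \cite{BS} for powers of a fixed prime.
Finally, an announcement by Alp\"oge of a proof of GRH is reported in \cite[\S6.2]{Guo}.
We have not examined that claim and make no use of it.
If confirmed, it would imply both of our theorems.

\subsection*{Notation}
Throughout, $q$ is large, $\L=\log q$, and $\chi$ is a character modulo $q$, with $\chi_0$ the principal one.
We write $f\lessapprox g$ if $f\ll_{\eta}q^{\eta}g$ for every $\eta>0$.
Dirichlet convolution is denoted by $*$, and its identity by $\delta$.
All constants are effective.
They may depend on the parameter $\kappa$ introduced below, unless we call them absolute.

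A \emph{polynomial of length} $N$, where $1\leq N\leq q^{O(1)}$, is a sum $A(\chi)=\sum_{n\ll N}c_n\chi(n)$ with coefficients $c_n\lessapprox1$ independent of $\chi$.
The length of a product is the product of the lengths.
We call $A$ \emph{smooth} if $c_n=f(n)$, and of \emph{M\"obius type} if $c_n=\mu(n)f(n)$, where $f$ is supported in $[N,2N]$ and has supremum and total variation $O(1)$.
For a set $\E$ of reduced classes modulo $q$, we put
\[E(\chi)=\sum_{a\in\E}\overline{\chi}(a).\]

\section{Estimates for character sums}

\subsection{A zero-free half-plane}

The following lemma is our only use of zeros of $L$-functions.

\begin{lem}\label{lem-point}
If $A$ is smooth or of M\"obius type, of length $N$, and $\chi\neq\chi_0$, then $A(\chi)\lessapprox N^{7/8}$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{OAI}, $L(\sigma+it,\chi)\neq0$ for $\sigma>7/8$.
Littlewood's argument with the Borel--Carath\'eodory and three-circles theorems \cite[\S14.2]{Tit} then gives
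\[L(\sigma+it,\chi)^{\pm1}\ll_{\eta}(q(2+|t|))^{\eta}\qquad(\sigma\geq7/8+\eta).\]
Now apply Perron's formula and partial summation.
\end{proof}

\subsection{Mean values and large values}

We first record the mean value theorem and the Hal\'asz--Montgomery--Huxley inequality; see \cite[Theorems 9.16 and 9.18]{IK} or \cite[\S1]{CGL}.

\begin{lem}\label{lem-large}
If a polynomial of length $N$ has modulus at least $V$ at $R$ characters, then
\[R\lessapprox N^{2}V^{-2}+q\min(NV^{-2},N^{4}V^{-6}).\]
\end{lem}

We call a polynomial $Q$ of length $N$ a \emph{block} if $\sum_{\chi\neq\chi_0}|Q(\chi)|^{2}\lessapprox qN$.

\begin{lem}\label{lem-block}
A polynomial of length at most $q$ is a block. So is a product of at most two smooth polynomials.
\end{lem}

\begin{proof}
The first claim follows from orthogonality.
For the second we use the fourth moment bound
\[\sum_{\chi\neq\chi_0}\Big|\sum_{n\leq y}\chi(n)\Big|^{4}\lessapprox qy^{2}\qquad(y\geq1),\]
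which is proved for all moduli in \cite{CS}.
By partial summation and Minkowski's inequality, a smooth polynomial of length $y$ obeys the same bound.
Cauchy's inequality completes the proof.
\end{proof}

The next lemma allows a small set of classes to be used as an additional factor.

\begin{lem}\label{lem-sparse}
Let $|\E|=\gamma$, where $1\leq\gamma\leq q^{1/3}$. For every polynomial $A$ of length $N$,
\[\sum_{\chi}|E(\chi)A(\chi)|^{2}\lessapprox q\gamma N+\gamma^{2}N^{2}.\]
\end{lem}

\begin{proof}
Let $T(N)$ count the solutions of $a'n\equiv an'\pmod q$ with $a,a'\in\E$, $1\leq n,n'\leq N$ and $(nn',q)=1$.
By orthogonality,
\begin{equation}\label{eq-orth}
\sum_{\chi}|E(\chi)|^{2}\Big|\sum_{n\leq N}c_n\chi(n)\Big|^{2}\leq\phi(q)T(N)\max_n|c_n|^{2},
\end{equation}
with equality when all $c_n=1$.
Put $M=\max_{1\leq K\leq\gamma}T(K)/(K\gamma)$, so that $M\geq1$.

For fixed $a,a'$, the solutions $(n,n')$ lie in a lattice of determinant $q$.
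If two of them are linearly independent, there are $O(N^{2}/q)$ in all.
Otherwise they are multiples of a single solution $(k,k')$, and number at most $N/\max(k,k')$.
The number of pairs $(a,a')$ for which $K/2<\max(k,k')\leq K$ is at most $\min(T(K),\gamma^{2})\leq K\gamma M$.
Summing over powers of two $K$, we get
\begin{equation}\label{eq-T}
T(N)\ll\gamma^{2}N^{2}/q+\gamma NM\log 2N.
\end{equation}
Since $\sum_\chi|E(\chi)|^2=\phi(q)\gamma$, Cauchy's inequality, \eqref{eq-orth} and \eqref{eq-T} show that, for $K\leq\gamma$,
\[T(K)^{2}\leq\frac{\gamma}{\phi(q)}\sum_{\chi}|E(\chi)|^{2}\Big|\sum_{n\leq K}\chi(n)\Big|^{4}\lessapprox\gamma T(K^{2})\lessapprox\frac{\gamma^{3}K^{4}}{q}+\gamma^{2}K^{2}M.\]
Hence $M^{2}\lessapprox\gamma^{3}/q+M$, and so $M\lessapprox1$.
The lemma now follows from \eqref{eq-orth} and \eqref{eq-T}.
\end{proof}

\subsection{Products of polynomials}

Fix a rational number $0<\kappa<1/10$.
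The preceding estimates combine as follows.

\begin{prop}\label{prop-product}
For each $k\geq0$ there is a computable $c=c(\kappa,k)>0$ with the following property.
Let $Q_1,Q_2$ be blocks, and let $A_1,\ldots,A_k$ be smooth or of M\"obius type, with lengths $N_i\leq q^{2/9}$.
Suppose that the product of all $k+2$ lengths is $X\in[q^{2+\kappa},q^{3}]$, and that one of the following holds.
\begin{enumerate}
\item[(A)] $|\E|=1$, and all but at most $q^{3/7}$ characters satisfy $A_i(\chi)\ll q^{\kappa/6}N_i^{1/2}$ for every $i$.
\item[(B)] $|\E|=\lceil q^{4/35}\rceil$.
\end{enumerate}
Then
\[\sum_{\chi\neq\chi_0}|(EQ_1Q_2A_1\cdots A_k)(\chi)|\ll_k|\E|Xq^{-c}.\]
\end{prop}

We reduce this to a statement about exponents.
Let $I$ be a finite set consisting of two elements $Q_1,Q_2$, called blocks, and some others, called short.
Attach numbers $v_i,b_i\geq0$ to each $i\in I$, and let $v(T)$ and $b(T)$ denote their sums over a multiset $T$.
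Let also $v_E,b_E\geq0$ and $0\leq r\leq1$, and write $e=v_E+b_E$ and $\rho=1-r$.

\begin{lem}\label{lem-linear}
The following conditions are inconsistent.
\begin{enumerate}
\item[(i)] Every multiset $T$ with multiplicities at most $3/\kappa$ satisfies
\begin{align}
r&\leq\max\{b(T),\,1-v(T)\},\label{eq-M}\\
r&\leq\max\{b(T),\,1+b(T)-2v(T)\},\label{eq-H}\\
r&\leq\max\{b(T)+b_E,\,1-v(T)-v_E\}.\label{eq-E}
\end{align}
\item[(ii)] Both blocks have $v_i\leq\rho$. Every short $s$ has $v_s+b_s\leq2/9$ and $v_s\leq3b_s$.
\item[(iii)] $v(I)+b(I)\geq2+\kappa$ and $b(I)+b_E\leq2r$.
\item[(iv)] Either $e=0$ and $r\leq3/7$; or $e=0$ and $v_s\leq\kappa/3$ for every short $s$; or $e=4/35$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop-product} assuming Lemma~\ref{lem-linear}]
Let $I$ index the $k+2$ polynomials, and write $B_i$ for the polynomial with index $i$ and $Y_i$ for its length.
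Sort the non-principal characters according to the dyadic size of each $\max(|B_i(\chi)|^{2},Y_i)$ and of $\max(|E(\chi)|^{2},|\E|)$.
This produces $\lessapprox1$ classes.
Fix a class, with $q^{r}$ members.
We can write $Y_i=q^{v_i+b_i}$ with $v_i,b_i\geq0$ in such a way that, throughout the class,
\[|B_i(\chi)|^{2}\lessapprox Y_iq^{v_i},\qquad\text{and}\qquad|B_i(\chi)|^{2}\geq Y_iq^{v_i}\quad\text{unless }v_i=0.\]
Define $v_E$ and $b_E$ in the same way, with $|\E|$ in place of $Y_i$.
The class contributes
\begin{equation}\label{eq-contrib}
\lessapprox|\E|Xq^{\,r-(b(I)+b_E)/2}.
\end{equation}

We check that all conditions of Lemma~\ref{lem-linear}, other than the last inequality in (iii), hold up to errors $o(1)$.
In (i) we may delete from $T$ the elements with $v_i=0$, since this preserves $v(T)$ and does not increase $b(T)$.
The product of the remaining polynomials has length $N=q^{v(T)+b(T)}$ and squared modulus at least $Nq^{v(T)}$.
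Lemma~\ref{lem-large} gives \eqref{eq-M} and \eqref{eq-H}.
If $v_E>0$ then Lemma~\ref{lem-sparse} gives \eqref{eq-E}, and if $v_E=0$ then \eqref{eq-E} follows from \eqref{eq-M}.
Condition (ii) follows from the definition of a block and Lemma~\ref{lem-point}, and the first inequality in (iii) from $X\geq q^{2+\kappa}$.
For (iv), note that in case (A) a class with $r>3/7$ contains a character for which all the assumed bounds hold.

All variables lie in $[0,3]$, and the conditions of Lemma~\ref{lem-linear} define a finite union of rational polytopes.
This union is empty.
By compactness it stays empty when every condition is relaxed by some $\eta_0=\eta_0(\kappa,k)>0$, which can be found by linear programming.
So $b(I)+b_E>2r+\eta_0$ for large $q$, and \eqref{eq-contrib} gives the result with $c=\eta_0/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-linear}]
Suppose that all the conditions hold.
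A short element with $b_s=0$ has $v_s=0$ and can be deleted, so we assume $b_s>0$ for every short $s$.
By (iii),
\begin{equation}\label{eq-vI}
v(I)\geq2\rho+b_E+\kappa.
\end{equation}
Put $g_s=v_s-b_s/2$.
We first find a short element $s$ such that
\begin{equation}\label{eq-s1}
v_s\geq e+\kappa/2,
\end{equation}
and such that
\begin{equation}\label{eq-s2}
\text{either}\quad g_s>2\rho-1+\tfrac32b_E,\qquad\text{or}\quad b_E=0\ \text{ and }\ g_s>\rho-\tfrac12.
\end{equation}

Call a subset of $I$ \emph{light} if it is a single block or has $b<r$.
A light set has $v\leq\rho$, by (ii) or \eqref{eq-M}.
So by \eqref{eq-vI} a set and its complement are never both light.
Start from the light set $\{Q_1\}$ and add the short elements one by one.
The final set $I\setminus\{Q_2\}$ is not light.
We therefore obtain a partition $I=S_1\cup\{s\}\cup S_2$, with $Q_i\in S_i$, in which $S_1$ is light and $S_1\cup\{s\}$ is not.
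The complement $S_2\cup\{s\}$ of $S_1$ is not light either.
Together with (iii), this gives
\begin{equation}\label{eq-split}
r-b_s\leq b(S_i)\leq r-b_E\qquad(i=1,2).
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{Some $S_j$ has $b(S_j)=r$.}
Then $b_E=0$, and by \eqref{eq-split} and (iii) the complement of $S_j$ also has $b=r$.
By \eqref{eq-vI}, one of these two sets, say $T$, has $v(T)\geq\rho+\kappa/2$.
It is not a single block, so it contains a short element $s'$.
As $b(T\setminus\{s'\})=r-b_{s'}<r$, the inequalities \eqref{eq-E} and \eqref{eq-H} give
\[v(T)-v_{s'}\leq\rho-e,\qquad 2(v(T)-v_{s'})\leq1-b_{s'}.\]
Hence $s'$ satisfies \eqref{eq-s1} and the second alternative in \eqref{eq-s2}.

\smallskip
\noindent$\bullet$ \textbf{Both $b(S_1)<r$ and $b(S_2)<r$.}
By \eqref{eq-H} and (iii),
\[v(S_1)+v(S_2)\leq\rho+\tfrac12(b(I)-b_s)\leq1-\tfrac12(b_E+b_s).\]
With \eqref{eq-vI}, this is the first alternative in \eqref{eq-s2}.
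If $b(S_j)<r-b_E$ for some $j$, we apply \eqref{eq-E} to $S_j$ and \eqref{eq-M} to the other set.
This gives $v(I)\leq2\rho-v_E+v_s$, and \eqref{eq-s1} follows.

Otherwise $b(S_1)=b(S_2)=r-b_E$, and we derive a contradiction.
Here \eqref{eq-split} and (iii) force $b_s=b_E$.
Then \eqref{eq-M} and \eqref{eq-vI} give $v_s-b_s\geq\kappa$, while the first alternative in \eqref{eq-s2} becomes
\[v_s-b_s>\rho-r+b_s.\]
In particular $b_s<r$, since otherwise $v_s>1$.
Let $j\geq1$ be the largest integer with $jb_s<r$.
We have $j\leq3/\kappa$, because $b_s\geq v_s/3\geq\kappa/3$.
Applying \eqref{eq-H} to $j$ copies of $s$ yields
\[2j(v_s-b_s)\leq\rho-jb_s\leq\rho-r+b_s<v_s-b_s,\]
which is impossible.

\smallskip
We now have a short $s$ satisfying \eqref{eq-s1} and \eqref{eq-s2}.
If $\rho\geq1/2$, either alternative in \eqref{eq-s2} implies $g_s>\rho-1/2$.
On the other hand, \eqref{eq-H} for four copies of $s$, and the bound $v_s+b_s\leq2/9$, give respectively
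\begin{equation}\label{eq-four}
g_s\leq\rho/8\quad\text{if }4b_s<r,\qquad\qquad g_s\leq\tfrac29-\tfrac38r\quad\text{if }4b_s\geq r.
\end{equation}
The first bound is at most $\rho-1/2$ when $r\leq3/7$, and the second when $r\leq4/9$.
Therefore $r>3/7$.
Together with \eqref{eq-s1}, this excludes the first two possibilities in (iv).

It remains to treat $e=4/35$.
Now $v_s>4/35$, so that $4b_s<136/315<4/9$.
If $4b_s\geq r$, then $r<4/9$, and \eqref{eq-four} contradicts $g_s>\rho-1/2$.
Thus $4b_s<r$ and $g_s\leq\rho/8$.
If $b_E=0$, then \eqref{eq-E} for four copies of $s$ gives $\rho\geq4v_s+e>4/7$, contrary to $r>3/7$.
So $b_E>0$, and \eqref{eq-s2} implies $\frac{15}{8}\rho+\frac32b_E<1$.
However, the same instance of \eqref{eq-E} shows that
\[\rho+b_E\geq\min(4v_s+e,\,1-4b_s)>\frac{179}{315}.\]
Consequently
\[\frac{15}{8}\rho+\frac32b_E>\frac{15}{8}\cdot\frac{179}{315}-\frac38\cdot\frac{4}{35}>1.02.\]
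This contradiction proves the lemma.
\end{proof}

\section{A minorant for the primes}

Let $u$ be a large absolute constant, and set
\[x=q^{2+2\kappa},\qquad z=q^{2/9},\qquad D=q^{\kappa/5},\qquad w=D^{1/u}.\]
The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} provides weights $\lambda^{+}(d)$, supported on squarefree $d\leq D$ composed of primes below $w$, such that $\lambda^{+}(1)=1$, $|\lambda^{+}|\leq1$, $1*\lambda^{+}\geq0$, and
\begin{equation}\label{eq-FL}
\sum_{d}\frac{\lambda^{+}(d)}{d^{\sigma}}\leq\big(1+O(\exp(-u))\big)\prod_{p<w}(1-p^{-\sigma})\qquad(\sigma\geq1).
\end{equation}
The implied constant is absolute.
Choose a smooth function $0\leq h\leq1$, supported in $[w,z]$ and equal to $1$ on $[2w,z/2]$, with $y^{j}h^{(j)}(y)\ll_j1$.
Put
\[\lambda'(d)=\mu(d)\prod_{p\mid d}h(p),\qquad\lambda=\lambda^{+}*\lambda',\qquad\theta=1*\lambda,\qquad\theta_0=\theta-\delta.\]
Then $\theta(n)=(1*\lambda^{+})(n)\prod_{p\mid n}(1-h(p))$.
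In particular $\theta_0\geq0$, and $\theta(n)=1$ when $n$ has no prime factor $p\leq z$.

Fix a smooth function $0\leq U\leq1$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.
We define
\[\mathcal{R}(n)=\sum_{mn_1n_2n_3n_4=n}\Lambda(m)\prod_{i=1}^{4}\theta_0(n_i)\prod_{1\leq i<j\leq4}\Big(1-U\Big(\frac{qn_in_j}{x}\Big)\Big),\qquad G=\Lambda-\mathcal{R}.\]
Since $\mathcal{R}\geq0$, we have $G\leq\Lambda$.
Finally, fix a smooth $W\geq0$, supported in $[1/2,1]$, with integral $1$.
We first show that $G$ keeps a positive share of the primes.

\begin{lem}\label{lem-loss}
There are absolute constants $u$ and $\kappa_0>0$ such that, for $\kappa\leq\kappa_0$ and $q$ large,
\[\sum_n\mathcal{R}(n)W(n/x)\leq0.99x.\]
\end{lem}

\begin{proof}
Implied constants in this proof are absolute.
Write $\theta_0=\theta_1+\theta_2$, where $\theta_1$ is the indicator of the integers $n>1$ with no prime factor $p\leq z$.
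Then $\theta_2\geq0$.
For $\sigma=1+1/\log x$ we have
\[Z:=1+\sum_n\frac{\theta_1(n)}{n^{\sigma}}=\zeta(\sigma)\prod_{p\leq z}(1-p^{-\sigma})\ll1,\]
and \eqref{eq-FL} gives $\sum_n\theta(n)n^{-\sigma}\leq(1+O(\exp(-u))+o(1))Z$.
It follows that
\begin{equation}\label{eq-mass}
\sum_{n\leq x}\frac{\theta_1(n)}{n}\ll1,\qquad\sum_{n\leq x}\frac{\theta_2(n)}{n}\ll\exp(-u)+o(1).
\end{equation}

Put $\ell=n_1n_2n_3n_4$.
The sum $\sum_m\Lambda(m)W(m\ell/x)$ is always $O(x/\ell)$, and is $(1+o(1))x/\ell$ when $\ell\leq x/\log x$.
By \eqref{eq-mass}, replacing each $\theta_0$ by $\theta_1$ costs $O(\exp(-u)x)+o(x)$.

By Buchstab's theorem \cite[Theorem 7.11]{MV}, the measure that places mass $\theta_1(n)/n$ at the point $t=\log n/\log z$ converges weakly on bounded sets to $\omega(t)\,dt$ on $[1,\infty)$, where $\omega$ is Buchstab's function.
The limit is absolutely continuous, so the range $x/\log x<\ell\leq x$ contributes $o(x)$.
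The factors involving $U$ restrict us to $n_in_j\leq2q^{1+2\kappa}$.
Hence
\[\sum_n\mathcal{R}(n)W(n/x)\leq\big(J+O(\kappa+\exp(-u))+o(1)\big)x,\]
where $J$ is the integral of $\omega(t_1)\cdots\omega(t_4)$ over the region $t_i\geq1$, $t_i+t_j\leq9/2$ $(i\neq j)$.

In this region at most one $t_i$ exceeds $9/4$.
Writing $\Omega(y)=\int_1^y\omega(t)\,dt$, we obtain
\[J=\Omega(9/4)^{4}+4\int_{9/4}^{7/2}\omega(t)\,\Omega(9/2-t)^{3}\,dt.\]
Recall that $\omega(t)=1/t$ on $[1,2]$, that $\omega(t)=(1+\log(t-1))/t\leq t/4$ on $[2,3]$, and that $\omega(t)<0.57$ for $t\geq2$.
Thus $\Omega(y)\leq\log2+(y^{2}-4)/8$ on $[2,9/4]$, and $\Omega(9/4)<0.826$.
The cube of this majorant is convex, so the trapezoidal rule gives
\[\int_1^{9/4}\Omega(y)^{3}\,dy\leq\int_1^2(\log y)^{3}\,dy+\frac{(\log2)^{3}+0.826^{3}}{8}<0.1012+0.1121.\]
Therefore $J<0.826^{4}+4\times0.57\times0.2133<0.96$, which is enough.
\end{proof}

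From now on $u$ is fixed as in Lemma~\ref{lem-loss}, and $\kappa\leq\kappa_0$.
The distribution of $G$ in the classes of $\E$ is measured by
\begin{align*}
\Delta&=\sum_{a\in\E}\ \sum_{n\equiv a\mmod{q}}G(n)W(n/x)-\frac{|\E|}{\phi(q)}\sum_{(n,q)=1}G(n)W(n/x)\\
&=\frac{1}{\phi(q)}\sum_{\chi\neq\chi_0}E(\chi)\sum_nG(n)\chi(n)W(n/x).
\end{align*}

\begin{prop}\label{prop-dist}
Suppose either that $|\E|=1$ and the hypothesis of Theorem~\ref{thm-short} holds with $\xi=\kappa/6$, or that $|\E|=\lceil q^{4/35}\rceil$.
Then $\Delta\ll|\E|xq^{-1-c}$ for a computable $c=c(\kappa)>0$.
\end{prop}

\begin{proof}
We decompose $G$ until Proposition~\ref{prop-product} applies.
Since $\Lambda*1=\log$, the binomial theorem gives
\begin{equation}\label{eq-HB}
\Lambda-\Lambda*\theta_0^{*4}=\sum_{j=1}^{4}(-1)^{j-1}\binom4j\log*\,1^{*(j-1)}*\lambda^{*j}.
\end{equation}
The function $G$ is the sum of \eqref{eq-HB} and $\Lambda*\theta_0^{*4}-\mathcal{R}$.
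In the latter we expand the product over $i<j$.
Every resulting term contains a factor $U(qn_in_j/x)$, say with $(i,j)=(1,2)$, and so $mn_3n_4\leq q$ whenever $n\leq x$.
We then substitute $\theta_0=1*\lambda-\delta$ for the variables $n_1$ and $n_2$ only.

Thus $G$ is a linear combination of $O(1)$ convolutions, each carrying a smooth weight that includes any factors $\log$ and $U$.
Each convolution has at most four variables with coefficient $\lambda^{+}*\lambda'$.
Its other variables are either
\begin{enumerate}
\item[(a)] at most four variables with coefficient $1$; or
\item[(b)] at most two variables with coefficient $1$, together with $m,n_3,n_4$, where $mn_3n_4\leq q$.
\end{enumerate}

Next we replace each displayed factor $\lambda'$ by
\[\lambda''=\sum_{j\geq0}\frac{(-1)^{j}}{j!}\Big(\frac{h\Lambda}{\log}\Big)^{*j}.\]
Both $\lambda'$ and $\lambda''$ are multiplicative and bounded by $1$.
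They agree at primes, and both vanish at prime powers below $w$.
So the replacement changes $G(n)$ only when $d^{2}\mid n$ for some $d\geq w^{1/3}$, and then by $\lessapprox1$.
For each $d\leq\sqrt x$, a reduced class contains at most $x/(qd^{2})+1$ such integers $n\leq x$.
Hence $\Delta$ changes by
\[\lessapprox|\E|\Big(\frac{x}{qw^{1/3}}+\sqrt x\Big),\]
which is acceptable because $\sqrt x=xq^{-1-\kappa}$.

Only the terms $j\leq\log x/\log w\ll1$ of $\lambda''$ matter.
In each factor $h\Lambda/\log$ we insert Heath-Brown's identity \cite{HB82},
\[\Lambda(n)=\sum_{j=1}^{K}(-1)^{j-1}\binom Kj\big(\mu_w^{*j}*1^{*(j-1)}*\log\big)(n)\qquad(n\leq w^{K}).\]
Here $\mu_w$ is the restriction of $\mu$ to $[1,w]$, and $K\ll1$ is chosen so that $w^{K}\geq z$.
The factor $h/\log$ is a smooth function of the product of the new variables, and we absorb it into the weight.
In this way each $\lambda''$ is replaced by $O(1)$ variables up to $z$ with coefficient $1$, and $O(1)$ variables up to $w$ with coefficient $\mu$.

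We now confine every variable to a dyadic interval, and retain the $\L^{O(1)}$ boxes that contribute.
On such a box the whole weight, including $W(n/x)$, is smooth, and each of its derivatives in the logarithms of the variables is $\ll\L^{O(1)}$.
Multiplying by a bump function equal to $1$ on the box and applying Mellin inversion, we can write the weight as
\[\int\Psi(\mathbf{t})\prod_\nu\frac{y_\nu^{it_\nu}}{1+|t_\nu|}\,d\mathbf{t},\qquad\text{with}\quad\int|\Psi(\mathbf{t})|\,d\mathbf{t}\ll\L^{O(1)},\]
where $y_\nu$ runs over the variables.
Each function $y^{it}/(1+|t|)$ has total variation $O(1)$ on a dyadic interval, uniformly in $t$.

For fixed $\mathbf{t}$, the sum over the box twisted by $\chi$ is therefore a product of polynomials of total length $\asymp x$.
By Lemma~\ref{lem-block}, the variables in (a) or (b) can be grouped into two blocks; an empty group is the block $1$.
The polynomials with coefficients $\lambda^{+}$ have total length at most $D^{4}$, and we bound them trivially.
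All the others are smooth of length at most $z$, or of M\"obius type and length at most $w$.
The polynomials that we keep have total length $X\gg x/D^{4}$, so $X\geq q^{2+\kappa}$ for large $q$.

If $|\E|=\lceil q^{4/35}\rceil$, we are in case (B) of Proposition~\ref{prop-product}.
If $|\E|=1$, we are in case (A).
Indeed, for characters satisfying \eqref{eq-hyp}, partial summation bounds each short smooth polynomial of length $N$ by $O(q^{\kappa/6}N^{1/2})$.
Those of M\"obius type are trivially $\ll N\leq w^{1/2}N^{1/2}\leq q^{\kappa/10}N^{1/2}$.
In both cases the sum over $\chi\neq\chi_0$ is $\ll|\E|xq^{-c}$.
Integrating over $\mathbf{t}$, summing over the boxes and dividing by $\phi(q)$ proves the proposition, with a smaller $c$.
\end{proof}

\section{Proof of Theorems \ref{thm-short} and \ref{thm-exc}}

Given $\varepsilon>0$, choose a rational $0<\kappa<\min(\varepsilon/2,\kappa_0,1/10)$.
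By the prime number theorem and Lemma~\ref{lem-loss}, for large $q$ we have
\[\sum_{(n,q)=1}G(n)W(n/x)\geq\sum_{(n,q)=1}\Lambda(n)W(n/x)-0.99x\geq\frac{x}{200}.\]
Let $\E$ satisfy one of the hypotheses of Proposition~\ref{prop-dist}.
Since $G\leq\Lambda$, that proposition gives
\[\sum_{a\in\E}\ \sum_{n\equiv a\mmod{q}}\Lambda(n)W(n/x)\geq\frac{|\E|x}{300\,\phi(q)}\]
once $q$ exceeds a computable bound.
Proper prime powers contribute $O(|\E|\sqrt x\log x)$, which is $o(|\E|x/q)$.
Hence
\begin{equation}\label{eq-final}
\text{some class in $\E$ contains a prime $p\leq x\leq q^{2+\varepsilon}$.}
\end{equation}

\subsection{The conditional case}
Take $\xi=\kappa/6$.
Under the hypothesis of Theorem~\ref{thm-short}, the statement \eqref{eq-final} applies to $\E=\{a\}$ for every reduced class $a$.
This proves Theorem~\ref{thm-short}.

\subsection{The unconditional case}\label{sec-uncond}
If at least $q^{4/35}$ reduced classes had $P(a,q)>q^{2+\varepsilon}$, we could form $\E$ from $\lceil q^{4/35}\rceil$ of them, contradicting \eqref{eq-final}.
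This proves Theorem~\ref{thm-exc}.

Finally, we justify the equivalence stated in the introduction.
Suppose that Theorem~\ref{thm-exc} holds with an exponent $0<e<1$ in place of $4/35$.
Choose $q'=2^{k}q\asymp_e q^{1/(1-e)}$ with $2^{k-1}\geq(q')^{e}$.
Each reduced class modulo $q$ contains at least $2^{k-1}$ reduced classes modulo $q'$, and these cannot all be exceptional.
Hence $P(a,q)\ll_{e,\varepsilon}q^{2/(1-e)+\varepsilon}$ for every $a$ coprime to $q$.
Arbitrarily small $e$ would therefore give \eqref{eq-goal} for all classes, and the converse is immediate.

\end{document}
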